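\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{natbib}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\title{\bf A second moment proof of the asymptotic normality\\ of the adapted Hill estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}.
The heaviness of a tail can be estimated more precisely when a longer record of tail dependent variables is available. Ahmed and Einmahl adapted the Hill estimator to such data and derived its normal limit from the joint weak convergence of weighted tail empirical processes. We give a short proof of their theorem under the same conditions. On the exponential scale, the centered Hill statistic and a certain sum of independent terms have exactly the same variance, and one conditioning shows that their correlation tends to 1. The ordinary central limit theorem then applies. We need neither empirical processes nor a rate of convergence for the random threshold.

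\bigskip
\noindent Keywords: Asymptotic normality, Hill estimator, Lack of memory, Projection method, Tail copula

\section{Introduction}

The right tail of a heavy-tailed distribution is summarized by a positive number $\gamma$, the extreme value index; \cite{dHF} give the general theory. The classical estimator of $\gamma$, due to \cite{Hill}, averages the log-excesses of the $k$ largest observations over the next one.

Suppose that a variable of interest has been observed $n$ times, and that one or more related variables have been observed on these and on $m$ further occasions. Each related variable then has two Hill estimators, one from the short sample and one from the long sample. \cite{AE} use their differences to correct the Hill estimator of the variable of interest. Their main theorem states that this adapted estimator is asymptotically normal, with a variance that is reduced according to the tail dependence. Other estimators for this sampling scheme are studied in \cite{AEZ} and \cite{BMB}.

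The difficulty in the theorem is the \emph{joint} behavior of Hill estimators from dependent samples. For one sample the representation of \cite{Renyi} gives the limit quickly, but it reorders the data and so loses track of the dependence between samples. \cite{AE} therefore use weighted tail empirical processes. The simplest alternative known to us is that of \cite{Stupfler}, who replaces the random threshold by a deterministic quantile and then applies Lyapunov's theorem. The idea of such a replacement is already present in \cite{Hsing}, and \citet[Theorem 1]{DPS} give the joint limit for unequal sample sizes and continuous marginals. On this route the work lies in justifying the replacement. It takes an asymptotic expansion of the randomly thresholded excesses in \cite{Stupfler}, and a joint analysis of the excesses and the threshold in \cite{DHS}. \cite{DC} and \cite{CZ} deal with the random threshold through Bahadur--Kiefer theory. Several of these results go beyond what is needed here.

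We also replace the threshold, but we do so on the exponential scale, where the mean squared error of the replacement can be computed exactly in a few lines (Proposition \ref{key}). R\'enyi's representation is used only within one sample at a time, so it does no harm that it forgets the dependence. All we need to know about the threshold is that it is consistent. Moreover, the resulting summands are exactly centered and do not involve the marginal distributions, so the second order condition plays no role in the replacement, the covariances or the central limit theorem.

The theorem is not new, and neither is the linearization of the Hill estimator as such; the contribution is this way of proving them. Comparing a statistic with a sum of independent terms through second moments is the idea of the projection method of \cite{Hajek}, which \cite{Stigler} applied to order statistics. Our treatment of the bias is the one in the proof of Theorem 3.2.5 in \cite{dHF}, and the cancellation by homogeneity in the covariance is taken from \cite{AE}.

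Section 2 contains the identity and the resulting expansion of a single Hill estimator. Section 3 states the theorem for the adapted estimator, in any dimension. All proofs are in Section 4.

\section{Main results: the univariate case}

Let $F$ be a distribution function with extreme value index $\gamma>0$, and let $U=F^{-1}(1-1/\cdot)$, where $F^{-1}$ is the left-continuous inverse. The second order condition requires a function $A$ of constant sign, tending to 0 at infinity, and a number $\rho\le0$, such that
\begin{equation}\label{so}
\lim_{u\to\infty}\frac{U(ux)/U(u)-x^\gamma}{A(u)}=x^\gamma\,\frac{x^\rho-1}{\rho},\qquad x>0.
\end{equation}
For $\rho=0$, read $(x^\rho-1)/\rho$ as $\log x$. A random sample from $F$ can be written as $X_l=U(e^{Z_l})$, $l=1,\ldots,n$, with $Z_1,\ldots,Z_n$ independent and standard exponential. Order statistics are denoted by $X_{1,n}\le\ldots\le X_{n,n}$, and likewise for the $Z_l$. For $1\le k<n$ the Hill estimator is
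$$\hat\gamma=\frac1k\sum_{i=1}^{k}\log\frac{X_{n-k+i,n}}{X_{n-k,n}}.$$

Put $\psi(z)=(z-1)1_{[z>0]}$. We compare the random threshold $\tau=Z_{n-k,n}$ with the deterministic threshold $t=\log(n/k)$ through the sums
$$T=\sum_{l=1}^n\psi(Z_l-\tau),\qquad S=\sum_{l=1}^n\psi(Z_l-t).$$
Thus $T/k$ is the error of the Hill estimator for the standard Pareto sample $e^{Z_1},\ldots,e^{Z_n}$, whereas $S$ has independent terms. Write $x_+=\max(x,0)$.

\begin{prop}\label{key}
For all $1\le k<n$,
$$\E(T-S)^2=2k\,\E\big(1-e^{\tau-t}\big)_+ .$$
\end{prop}

\begin{cor}\label{lin}
Assume (\ref{so}). Along any sequence of pairs $(n,k)$ with $k\to\infty$, $k/n\to0$ and $\sqrt k A(n/k)\to\lambda\in\mathbb R$,
$$\sqrt k(\hat\gamma-\gamma)=\frac{\gamma S}{\sqrt k}+\frac{\lambda}{1-\rho}+o_p(1).$$
\end{cor}

\noindent\textbf{Remark 1} We have not seen Proposition \ref{key} stated elsewhere, but it has a natural interpretation in the counting process theory of \cite{Aalen}: $T-S$ is the increment, from $t$ to the stopping time $\tau$, of the compensated counting process of the $Z_l$. This observation is not used below.

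\section{Main results: the multivariate case}

Let $F$ now be a $d$-variate distribution function, $d\ge2$, in a max-domain of attraction, with marginals $F_j$, tail quantile functions $U_j$ and extreme value indices $\gamma_j>0$. The marginals need not be continuous. Let $(X_{l,1},\ldots,X_{l,d})$, $l=1,\ldots,n+m$, be a random sample from $F$, in which the variable of interest $X_{l,1}$ is observed only for $l\le n$. The only feature of the dependence that we use is the existence of the tail copulas
\begin{equation}\label{tc}
R_{ij}(x,y)=\lim_{u\downarrow0}\frac1u\,\PP\big(1-F_i(X_{1,i})\le ux,\ 1-F_j(X_{1,j})\le uy\big),\qquad x,y>0,\ i\neq j.
\end{equation}
We also set $R_{jj}(x,y)=\min(x,y)$. By definition every $R_{ij}$ is homogeneous of order 1, and $R_{ji}(y,x)=R_{ij}(x,y)$.

Let $\hat\gamma_j$ be the Hill estimator from $X_{1,j},\ldots,X_{n,j}$ with $k$ excesses. For $j\ge2$, let $\hat\gamma_{j+}$ be the one from $X_{1,j},\ldots,X_{n+m,j}$ with $k_+>k$ excesses. The numbers $m,k,k_+$ depend on $n$ and satisfy, as $n\to\infty$,
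\begin{equation}\label{rates}
k\to\infty,\quad \frac kn\to0,\quad \nu_n:=\sqrt{\frac k{k_+}}\to\nu\in(0,1),\quad \beta_n:=\frac{n}{n+m}\frac{k_+}{k}\to\beta\in(0,1].
\end{equation}
It follows that $k_+/(n+m)\to0$. Define the symmetric $d\times d$ matrix $H$ by $H_{11}=1$ and, for $2\le i,j\le d$,
\begin{align*}
H_{1j}&=\nu^2R_{1j}(1,\beta)-R_{1j}(1,1),\\
H_{ij}&=(1+\nu^2)R_{ij}(1,1)-\nu^2\big(R_{ij}(1,\beta)+R_{ij}(\beta,1)\big).
\end{align*}
In particular, $H_{jj}=h:=1+\nu^2-2\nu^2\beta$ for $j\ge2$.

\begin{prop}\label{joint}
Assume (\ref{rates}). For $j=1,\ldots,d$, assume that $U_j$ satisfies (\ref{so}) with $\gamma_j,\rho_j,A_j$, and that $\sqrt kA_j(n/k)\to\lambda_j\in\mathbb R$. Then
$$\sqrt k\,\big(\hat\gamma_1-\gamma_1,\ \hat\gamma_{2+}-\hat\gamma_2,\ \ldots,\ \hat\gamma_{d+}-\hat\gamma_d\big)\xrightarrow{d}N\big(\mu,(\gamma_i\gamma_jH_{ij})_{i,j}\big),$$
where $\mu_1=\lambda_1/(1-\rho_1)$ and $\mu_j=\lambda_j(\beta^{-\rho_j}-1)/(1-\rho_j)$ for $j\ge2$.
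\end{prop}

Let $Q_j(x)$ be the $[kx]$-th largest of $X_{1,j},\ldots,X_{n,j}$, and estimate the tail copulas by
$$\hat R_{ij}(x,y)=\frac1k\sum_{l=1}^n1_{[X_{l,i}\ge Q_i(x),\ X_{l,j}\ge Q_j(y)]},\qquad i\ne j.$$
The matrix $\hat H$ is obtained from $H$ by substituting $\nu_n$, $\beta_n$, $\hat R_{ij}$ for $\nu$, $\beta$, $R_{ij}$ $(i\neq j)$, with $\hat H_{jj}=1+\nu_n^2-2\nu_n^2\beta_n$ for $j\ge2$. Writing $H^{-1}_{ij}$ for the entries of $H^{-1}$, the adapted Hill estimator is
\begin{equation}\label{adapt}
\hat\gamma_{1,d}=\hat\gamma_1+\sum_{j=2}^d\frac{\hat\gamma_1}{\hat\gamma_{j+}}\,\hat c_j\,(\hat\gamma_{j+}-\hat\gamma_j),\qquad \hat c_j=\frac{\hat H^{-1}_{1j}}{\hat H^{-1}_{11}}.
\end{equation}
For $d=2$ the weight is taken to be $\hat c_2=-\hat H_{12}/\hat H_{22}$, which agrees with (\ref{adapt}) when $\hat H$ is invertible. Estimators may be defined arbitrarily on events whose probability tends to 0.

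\begin{theo}[Ahmed and Einmahl]\label{main}
Suppose that the conditions of Proposition \ref{joint} hold and that $H$ is invertible. Put $c_j=H^{-1}_{1j}/H^{-1}_{11}$. Then
$$\sqrt k(\hat\gamma_{1,d}-\gamma_1)\xrightarrow{d}N\Bigg(\frac{\lambda_1}{1-\rho_1}+\sum_{j=2}^d\frac{\gamma_1}{\gamma_j}\,c_j\,\frac{\lambda_j(\beta^{-\rho_j}-1)}{1-\rho_j},\ \sigma^2\Bigg),$$
where
\begin{equation}\label{var}
\sigma^2=\gamma_1^2\Bigg(1+2\sum_{j=2}^dc_jH_{1j}+h\sum_{j=2}^dc_j^2+2\sum_{2\le i<j\le d}c_ic_jH_{ij}\Bigg)=\frac{\gamma_1^2}{H^{-1}_{11}}.
\end{equation}
For $d=2$ the convergence holds without the assumption of invertibility, with $c_2=-H_{12}/h$ and $\sigma^2=\gamma_1^2(1-H_{12}^2/h)$.
\end{theo}

\noindent\textbf{Remark 2} This is Theorem 3.1 of \cite{AE}, in the numbering of the arXiv version. Their formula for $\sigma^2$ is the first expression in (\ref{var}) with the $c_j$ and $H_{ij}$ written out. The statement for $d=2$ is their Theorem 2.1.

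\section{Proofs}

Apart from standard probability theory, we use the following two classical facts.

\smallskip
\noindent(a) \citep{Renyi} The excesses $Z_{n-k+i,n}-\tau$, $i=1,\ldots,k$, listed in random order, are independent standard exponential variables $W_1,\ldots,W_k$. They are independent of $\mathcal G=\sigma(Z_{1,n},\ldots,Z_{n-k,n})$.

\smallskip
\noindent(b) Under (\ref{so}), $A(ux)/A(u)\to x^\rho$ as $u\to\infty$, locally uniformly in $x>0$. Also, for every $\e>0$ there is a $u_0$ such that
\begin{equation}\label{unif}
\left|\frac{\log U(ux)-\log U(u)-\gamma\log x}{A(u)}-\frac{x^\rho-1}{\rho}\right|\le\e\sqrt x,\qquad u\ge u_0,\ x\ge1.
\end{equation}
These deterministic statements are Theorems B.1.4, B.2.1 and B.2.18 in \cite{dHF}, applied to $\log U(u)-\gamma\log u$; the inequality is due to \cite{Drees}. It is stated there with a function $A_0\sim A$, which can be replaced by $A$ because $0\le(x^\rho-1)/\rho\le2\sqrt x$ for $x\ge1$.

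\bigskip
\noindent\textbf{Proof of Proposition \ref{key}}
Let $W$ be standard exponential. By the lack of memory, for $s\ge0$ and $p>0$,
\begin{equation}\label{mom}
\E\,\psi(W-s)=0,\qquad \E\,|\psi(W-s)|^p=e^{-s}\,\E|W-1|^p.
\end{equation}
Moreover, $\E[(W-1)\psi(W-s)]$ equals $e^{-s}\,\E[(W+s-1)(W-1)]=e^{-s}$ for $s\ge0$, and it equals $\E[(W-1)(W-s-1)]=1$ for $s<0$.

From (\ref{mom}) we get $\E S^2=ne^{-t}=k$. With the notation of (a),
$$T=\sum_{i=1}^k(W_i-1),\qquad S=\sum_{i=1}^k\psi\big(W_i-(t-\tau)\big)+S_0,$$
where $\tau$ and $S_0$ are $\mathcal G$-measurable. Hence also $\E T^2=k$. Each $W_i-1$ is centered and independent of $\mathcal G$ and the other excesses, so only the $k$ diagonal terms contribute to the conditional expectation of the product:
$$\E(TS\mid\mathcal G)=k\min(1,e^{\tau-t}).$$
Therefore $\E(T-S)^2=2k-2k\,\E\min(1,e^{\tau-t})=2k\,\E(1-e^{\tau-t})_+$. \hfill$\Box$

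\bigskip
\noindent\textbf{Proof of Corollary \ref{lin}}
By Chebyshev's inequality, if $B$ is binomial and $\E B/k$ converges to a finite limit, then $B/k$ converges in probability to the same limit. Applying this to the number of $Z_l$ above $t-\log x\pm\e$, we obtain
\begin{equation}\label{os}
Z_{n-r,n}-t\xrightarrow{P}-\log x\qquad\mbox{whenever } r/k\to x\in(0,\infty).
\end{equation}
In particular $\tau-t\xrightarrow{P}0$. Proposition \ref{key} and bounded convergence then give $T-S=o_p(\sqrt k)$, and (b) gives $\sqrt kA(e^\tau)\xrightarrow{P}\lambda$.

Since $U$ is monotone, $\hat\gamma=\frac1k\sum_{i=1}^k\{\log U(e^{\tau+W_i})-\log U(e^\tau)\}$. Average (\ref{unif}) over $x=e^{W_1},\ldots,e^{W_k}$, with $u=e^\tau$. With probability tending to 1 this yields
$$\left|\frac{\hat\gamma-\gamma-\gamma T/k}{A(e^\tau)}-\frac1k\sum_{i=1}^k\frac{e^{\rho W_i}-1}{\rho}\right|\le\frac\e k\sum_{i=1}^ke^{W_i/2}.$$
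By the law of large numbers, the average on the left tends to $1/(1-\rho)$ and the right-hand side tends to $2\e$, in probability. As $\e$ is arbitrary, $\sqrt k(\hat\gamma-\gamma)-\gamma T/\sqrt k\xrightarrow{P}\lambda/(1-\rho)$. Now replace $T$ by $S$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Proposition \ref{joint}}
By Sklar's theorem we may take $X_{l,j}=U_j(e^{Z_{l,j}})$, where the vectors $(Z_{l,1},\ldots,Z_{l,d})$ are i.i.d.\ with standard exponential marginals. Let $t_+=\log((n+m)/k_+)=t-\log\beta_n$ and
$$\xi_j=\frac1{\sqrt k}\sum_{l=1}^n\psi(Z_{l,j}-t),\qquad \xi_{j+}=\frac{\sqrt k}{k_+}\sum_{l=1}^{n+m}\psi(Z_{l,j}-t_+).$$
By (b), $\sqrt{k_+}A_j((n+m)/k_+)\to\lambda_j\beta^{-\rho_j}/\nu$. So Corollary \ref{lin} applies to every Hill estimator separately:
\begin{equation}\label{exp}
\sqrt k(\hat\gamma_j-\gamma_j)=\gamma_j\xi_j+\frac{\lambda_j}{1-\rho_j}+o_p(1),\qquad
\sqrt k(\hat\gamma_{j+}-\gamma_j)=\gamma_j\xi_{j+}+\frac{\lambda_j\beta^{-\rho_j}}{1-\rho_j}+o_p(1).
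\end{equation}
It remains to show that $\eta=(\xi_1,\xi_{2+}-\xi_2,\ldots,\xi_{d+}-\xi_d)\xrightarrow{d}N(0,H)$. This vector is a sum of $n+m$ independent vectors. By (\ref{mom}) they are centered, and their third absolute moments add up to $O(k^{-1/2})$. By Lyapunov's theorem and the Cram\'er--Wold device, it therefore suffices that the covariance matrix of $\eta$ converges to $H$.

We first transfer (\ref{tc}) to the exponential scale. Fix $\e>0$. As $U_j$ is regularly varying with positive index, $U_j(e^{s-\e})<U_j(e^s)$ for all large $s$. For these $s$,
\begin{equation}\label{incl}
Z_{l,j}>s\ \Longrightarrow\ X_{l,j}\ge U_j(e^s)\ \Longrightarrow\ Z_{l,j}>s-\e,
\end{equation}
and the middle inequality is equivalent to $1-F_j(X_{l,j})\le e^{-s}$. Consequently, if $s=s_n\to\infty$, $a_n\to a$ and $b_n\to b$, then
\begin{equation}\label{tcz}
e^s\,\PP(Z_{1,i}>s+a_n,\ Z_{1,j}>s+b_n)\to R_{ij}(e^{-a},e^{-b}).
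\end{equation}
Indeed, for $i\ne j$, (\ref{tc}), (\ref{incl}) and homogeneity place every limit point between $e^{-2\e}$ and $e^{\e}$ times the right-hand side. For $i=j$ the statement is immediate.

Next we claim that, if $s=s_n\to\infty$ and $y_n\to y>0$,
\begin{equation}\label{cov}
e^s\,\E\big[\psi(Z_{1,i}-s)\,\psi(Z_{1,j}-s+\log y_n)\big]\to R_{ij}(1,y).
\end{equation}
Let $g_n(a,b)=e^s\,\PP(Z_{1,i}>s+a,\ Z_{1,j}>s-\log y_n+b)$. By (\ref{tcz}), $g_n(a,b)\to g(a,b):=R_{ij}(e^{-a},ye^{-b})$. By the Cauchy--Schwarz inequality, $g_n(a,b)\le\sqrt{y_n}\,e^{-(a+b)/2}$. Since $\psi(z)=\int_0^\infty1_{[z>a]}\,da-1_{[z>0]}$, Fubini's theorem and dominated convergence show that the left-hand side of (\ref{cov}) tends to
$$g(0,0)-\int_0^\infty g(a,0)\,da-\int_0^\infty g(0,b)\,db+\int_0^\infty\!\!\int_0^\infty g(a,b)\,da\,db.$$
Homogeneity gives $g(a+r,b+r)=e^{-r}g(a,b)$. The part of the double integral with $a>b$ is thus $\int_0^\infty\!\int_0^\infty g(a+r,r)\,dr\,da=\int_0^\infty g(a,0)\,da$, and likewise the part with $a<b$ is $\int_0^\infty g(0,b)\,db$. Only $g(0,0)=R_{ij}(1,y)$ is left, which proves (\ref{cov}).

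In the covariance of two of the sums $\xi_j,\xi_{j+}$, only terms with the same $l$ contribute. Taking $(s,y_n)=(t,1)$, $(t,\beta_n)$ and $(t_+,1)$ in (\ref{cov}), and using $n/k_+=\nu_n^2e^t$ and $k(n+m)/k_+^2=\nu_n^2e^{t_+}$, we find
$$\E\,\xi_i\xi_j\to R_{ij}(1,1),\qquad \E\,\xi_i\xi_{j+}\to\nu^2R_{ij}(1,\beta),\qquad \E\,\xi_{i+}\xi_{j+}\to\nu^2R_{ij}(1,1).$$
By bilinearity, the covariance matrix of $\eta$ converges to $H$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}}
We first check that $\hat H$ is consistent. Let $x_n\to x>0$, $y_n\to y>0$ and $\e>0$. By (\ref{os}), $Q_i(x_n)=U_i(e^s)$ for a random $s=t-\log x+o_p(1)$. By (\ref{incl}), with probability tending to 1 we then have for all $l\le n$
$$Z_{l,i}>t-\log x+\e\ \Longrightarrow\ X_{l,i}\ge Q_i(x_n)\ \Longrightarrow\ Z_{l,i}>t-\log x-2\e,$$
and similarly for $Q_j(y_n)$. On this event $k\hat R_{ij}(x_n,y_n)$ lies between two binomial variables. By (\ref{tcz}) their means, divided by $k$, tend to $e^{-\e}R_{ij}(x,y)$ and $e^{2\e}R_{ij}(x,y)$. Chebyshev's inequality gives $\hat R_{ij}(x_n,y_n)\xrightarrow{P}R_{ij}(x,y)$, and hence $\hat H\xrightarrow{P}H$.

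An invertible covariance matrix is positive definite, so $H^{-1}_{11}>0$ and $\hat c_j\xrightarrow{P}c_j$. For $d=2$ we need only $h\ge1-\nu^2>0$ to get $\hat c_2\xrightarrow{P}-H_{12}/h$. Also, $\hat\gamma_1/\hat\gamma_{j+}\xrightarrow{P}\gamma_1/\gamma_j$ by (\ref{exp}). Put $c=(1,c_2,\ldots,c_d)^T$. By (\ref{adapt}), Proposition \ref{joint} and Slutsky's lemma,
$$\sqrt k(\hat\gamma_{1,d}-\gamma_1)\xrightarrow{d}N\Bigg(\mu_1+\sum_{j=2}^d\frac{\gamma_1}{\gamma_j}c_j\mu_j,\ \gamma_1^2\,c^THc\Bigg).$$
Expanding $c^THc$ gives the first expression in (\ref{var}), which for $d=2$ is $\gamma_1^2(1-H_{12}^2/h)$. The second expression follows from $Hc=(1/H^{-1}_{11},0,\ldots,0)^T$. \hfill$\Box$

\end{document}
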